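\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}   \DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}   \DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Fix}{Fix}   \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Comm}{Comm} \DeclareMathOperator{\cf}{cf}
\newcommand{\f}{\varphi} \newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title[Rigid normal subgroups]{Rigid normal subgroups of the
automorphism group of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a free group of rank at least three and $N$ a normal
subgroup of $\Aut(F)$. If $F$ has infinite rank and $N$ contains a
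non-inner automorphism, we prove that both the automorphism group and
the abstract commensurator of $N$ are $\Aut(F)$. In finite rank we
prove this for a class of normal subgroups containing all terms of the
Andreadakis--Johnson filtration, and we determine all their embeddings
in $\Aut(F)$. We also show that $\Out(F)$ is complete when $F$ has
uncountable rank.
\end{abstract}

\maketitle

\section*{\it Introduction}

By a theorem of J.~Dyer and E.~Formanek \cite{DFo} of 1975, the group
$\Aut(F)$ is complete whenever $F$ is a non-abelian free group of
finite rank. V.~Tolstykh \cite{To} removed the restriction on the rank.
The group $\Out(F)$ is complete for finite ranks $n\ge3$ by
D.~G.~Khramtsov \cite{Khr} (see also \cite{BV}), and for countably
infinite rank by Tolstykh \cite{ToOut}, who left the uncountable case
open.

In finite rank these theorems were later strengthened to statements on
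the abstract commensurator $\Comm(\Gamma)$. This is the group of
isomorphisms between subgroups of finite index in $\Gamma$, two of
them being identified when they agree on a subgroup of finite index.
For $\Out(F)$ and many of its subgroups this was done by Farb and
Handel \cite{FH}, Horbez and Wade \cite{HW}, and Hensel, Horbez and
Wade \cite{HHW}; the papers \cite{FH,HHW} treat embeddings as well.
The work closest to ours is that of M.~Bridson and R.~Wade \cite{BW2}.
For $n\ge 3$ they proved that $\Aut(F)$ is the abstract commensurator
of itself and of the subgroup $\IA(F)$ acting trivially on $F/[F,F]$.
They also found the commensurators of subgroups containing a
non-trivial power of every Nielsen automorphism. They expected the
deeper terms of the Andreadakis--Johnson filtration (the kernels of
the actions on the free nilpotent quotients of $F$) to be rigid too,
but their method does not reach these groups \cite[\S1.1]{BW2}.

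Our aim is to extend the theorem of Dyer, Formanek and Tolstykh from
$\Aut(F)$ to its normal subgroups, and to settle the two questions
just mentioned.

Let $N$ be a normal subgroup of $\Aut(F)$. Suppose first that $F$ has
infinite rank. We prove that \emph{if $N\not\subseteq\Inn(F)$, then
every isomorphism between subgroups of finite index in $N$ is induced
by an automorphism of $F$} (Theorem \ref{Infinite}). In particular,
$$\Aut(N)\cong\Comm(N)\cong\Aut(F).$$
The hypothesis cannot be weakened (Corollary \ref{Sharp}).

Suppose now that $F$ has finite rank $n\ge3$. A \emph{two-letter
transvection} is an automorphism that takes an element $x$ of some
basis to $xw$, where $w$ is a non-trivial word in two other elements
of this basis, and fixes the basis elements different from $x$. We
prove that \emph{if $N$ contains a two-letter transvection and
$N\le\Gamma\le\Aut(F)$, then every embedding $\Gamma\to\Aut(F)$ is
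induced by an automorphism of $F$} (Theorem \ref{Finite}). Again
$\Aut(N)\cong\Comm(N)\cong\Aut(F)$, and $N$ is co-Hopfian. This covers
all terms of the Andreadakis--Johnson filtration
(Corollary \ref{AJ}). For $N=\Aut(F)$ the two theorems give back the
completeness of $\Aut(F)$ in every rank at least three.

Finally, we prove that \emph{$\Out(F)$ is complete for every free
group $F$ of rank at least three} (Theorem \ref{OutComplete}). The new
case is that of uncountable rank.

The classical proofs show that $\Inn(F)$ is characteristic in
$\Aut(F)$ and then apply Burnside's criterion. A normal subgroup $N$
may contain only a small part of $\Inn(F)$, with no conjugation by a
power of a primitive element in it. We recover the missing part from
its action on $N$. Given an embedding $\Delta$ of $N$ and $g\in F$, we
compare $\Delta$ with the composition of $\Delta$ and the action of
$g$ on $N$. Under our hypotheses they differ by the action of a unique
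$h(g)\in F$, and $h$ is the required automorphism.

Finite rank is treated in Sections \ref{transv} and \ref{emb}, where
we rely on the classification of maximal direct products of free
groups in \cite{BW1}. Sections \ref{stab} and \ref{inner} deal with
infinite rank and use only classical facts. Section \ref{outer}
combines a new transfinite construction with a result of \cite{ToOut}
on finitary automorphisms.

\section{\it Notation and preliminaries}

Throughout, $F$ is a non-abelian free group and $G=\Aut(F)$.
Automorphisms act on the left, and
$[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. We write $\tau_g$
for the inner automorphism $w\mapsto gwg^{-1}$, and
$\tau(S)=\{\tau_g:g\in S\}$. For $\f\in G$ we have
\begin{equation}\label{eqTau}
\f\tau_g\f^{-1}=\tau_{\f(g)},\qquad
[\tau_g,\f]=\tau_{g\f(g)^{-1}},\qquad
\tau_g^{-1}\f\tau_g=\tau_{g^{-1}\f(g)}\,\f .
\end{equation}
For $\Gamma\le G$ and $S\subseteq F$, the pointwise stabilizer of $S$
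in $\Gamma$ is $\Gamma_{(S)}$, and $\Fix(\Gamma)$ is the subgroup of
elements fixed by all of $\Gamma$. A homomorphism
$\Delta:\Gamma\to\Aut(F')$ is \emph{induced} by an isomorphism
$h:F\to F'$ if $\Delta(\gamma)=h\gamma h^{-1}$ for all
$\gamma\in\Gamma$.

If $N$ is normal in $G$, then so is the subgroup $N^m$ generated by
the $m$th powers of elements of $N$. Every subgroup of finite index in
$N$ contains $N^m$ for some $m\ge1$.

The following standard facts (see \cite{LSch,Se}) are used without
reference. A non-trivial element of $F$ has a cyclic centralizer, so a
non-abelian subgroup has a trivial one. Non-trivial normal subgroups
of $F$ are non-abelian, and any two of them intersect non-trivially.
Let $F=A*B$ and $H\le F$. Then $A$ is malnormal, that is,
$A\cap gAg^{-1}=1$ for $g\notin A$. By the Kurosh theorem,
$(H\cap A)*(H\cap B)$ is a free factor of $H$. If each element of $H$
is conjugate into $A$, then $H$ lies in one conjugate of $A$. Indeed,
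each non-trivial element of $H$ fixes exactly one vertex of the
Bass--Serre tree, and a product of two elements with different fixed
vertices fixes none.

\begin{Lem}\label{Agree}
Let $K$ be a non-trivial normal subgroup of $F$, and let $h:F\to F'$
be an injective homomorphism to a free group.

{\rm(i)} An injective homomorphism $h_1:F\to F'$ that agrees with $h$
on $K$ equals $h$.

{\rm(ii)} Let $\tau(K)\le\Gamma\le G$, and let
$\Delta:\Gamma\to\Aut(F')$ be a homomorphism with
$\Delta(\tau_k)=\tau_{h(k)}$ for all $k\in K$. Then
$\Delta(\gamma)h=h\gamma$ for all $\gamma\in\Gamma$.
\end{Lem}

\begin{proof}
(i) For $g\in F$ the element $h_1(g)^{-1}h(g)$ centralizes the
non-abelian group $h(K)$.

(ii) If $k\in K\cap\gamma^{-1}(K)$, then
$\tau_{h\gamma(k)}=\Delta(\gamma\tau_k\gamma^{-1})
=\tau_{\Delta(\gamma)h(k)}$. Now use (i).
\end{proof}

By (i), a homomorphism defined on a group containing $\tau(K)$ is
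induced by at most one isomorphism. This accounts for all the
uniqueness statements about inducing isomorphisms below.

\section{\it Transvections}\label{transv}

In this section and the next, $F$ has finite rank $n\ge3$.

A \emph{frame} is a pair $(B,X)$, where $B=\str{a,b}$ and
$\{a,b\}\sqcup X$ is a basis of $F$. Put $X^\pm=X\cup X^{-1}$. For
$x\in X^\pm$ let $A_x$ be the subgroup generated by $B$ and
$X\setminus\{x,x^{-1}\}$. Thus $F=A_x*\str x$ and $A_x=A_{x^{-1}}$.
For $w\in B$ let $\rho_x(w)$ be the automorphism that fixes $A_x$
pointwise and takes $x$ to $xw$. Each $\rho_x:B\to G$ is an injective
homomorphism, and
$$P(B,X)=\tau(B)\times\prod_{x\in X^\pm}\rho_x(B)$$
is a direct product of $2n-3$ free groups in $G$. By \eqref{eqTau},
\begin{equation}\label{eqKey}
\tau_x^{-1}\rho_x(w)\tau_x=\tau_w\rho_x(w).
\end{equation}
For a frame $(B',X')$ we write $A'_x$ and $\rho'_x$ for the
corresponding objects.

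\begin{Lem}\label{NormalForm}
Let $x\in X^\pm$, let $U$ be a non-abelian subgroup of $B$, and let
$y\in F$.

{\rm(i)} $\Fix(\rho_x(U))=A_x$.

{\rm(ii)} If $\rho_x(U)$ fixes the conjugacy class of $y$, then $y$ is
conjugate into $A_x$.

{\rm(iii)} If $y^{-1}\cdot\rho_x(w)(y)\in A_x\setminus\{1\}$ for all
$w\in U\setminus\{1\}$, then $y=pxq$ with $p,q\in A_x$. Consequently
$y^{-1}\cdot\rho_x(w)(y)=q^{-1}wq$.
\end{Lem}

\begin{proof}
An element $y\notin A_x$ has a unique normal form
$$y=a_0x^{\eps_1}a_1\cdots x^{\eps_r}a_r,\qquad
r\ge1,\quad \eps_i=\pm1,\quad a_i\in A_x,$$
in which $a_i\ne1$ whenever $0<i<r$ and $\eps_i=-\eps_{i+1}$. Call
$a_i$ \emph{active} if it is preceded by $x$ or followed by $x^{-1}$.
At least one of $a_0,a_1$ is active. The normal form of
$\rho_x(w)(y)$ has the same exponents and the same inactive
coefficients. An active $a_i$ is replaced by $wa_i$, by $a_iw^{-1}$ or
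by $wa_iw^{-1}$, and in the last case $a_i\ne1$. So each active
coefficient takes infinitely many values as $w$ runs over $U$. This
proves (i).

If $y$ is not conjugate into $A_x$, the same description applies to
its cyclic word $x^{\eps_1}a_1\cdots x^{\eps_r}a_r$, with indices read
modulo $r$. The cyclically reduced length of $\rho_x(w)(y)$ is $r$
plus the sum of the lengths of the new coefficients. It is therefore
unbounded, which proves (ii).

In (iii) we have $y\notin A_x$, and no coefficient other than $a_r$ is
changed. So $a_r$ is the only active coefficient, whence $r=1$ and
$\eps_1=1$.
\end{proof}

The use of maximal direct products of free groups in rigidity problems
goes back to Bridson, Pettet and Souto, and was developed in
\cite{HW,BW2}. We need the following part of the classification of
these products.

\begin{Th}[{\cite[Theorem B]{BW1}}]\label{Products}
Let $D\le G$ be a direct product of $2n-3$ non-abelian free groups.
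Then there is a frame $(B,X)$, with $B=\str{a,b}$, such that $D$ lies
in the group generated by $P(B,X)$ and the Nielsen automorphism that
takes $a$ to $ab$ and fixes $\{b\}\cup X$.
\end{Th}

This Nielsen automorphism normalizes $P(B,X)$, so $[D,D]\le P(B,X)$.
Nothing more will be used.

Fix a normal subgroup $N$ of $G$ that contains a two-letter
transvection. For a frame $(B,X)$ and $x\in X^\pm$ put
$$W=\{w\in B:\rho_x(w)\in N\},\qquad V=[W,W].$$
Since $G$ is transitive on ordered bases, $W$ is non-trivial and does
not depend on $x$. Both $W$ and $V$ are normal in $B$ and non-abelian.
By \eqref{eqKey}, $\tau(W)\le N$. The group that plays the role of $V$
for the frame $(gBg^{-1},gXg^{-1})$ is $gVg^{-1}$.

\begin{Prop}\label{Frames}
Let $\Delta:N\to G$ be an injective homomorphism and $(B,X)$ a frame.
There are a frame $(B',X')$, a bijection $x\mapsto x'$ from $X^\pm$ to
$(X')^\pm$, and injective homomorphisms $\theta,\theta_x:V\to B'$ such
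that
$$\Delta(\tau_v)=\tau_{\theta(v)},\qquad
\Delta(\rho_x(v))=\rho'_{x'}(\theta_x(v))
\qquad(v\in V,\ x\in X^\pm).$$
\end{Prop}

\begin{proof}
Apply Theorem \ref{Products} to the image of
$\tau(W)\times\prod_x\rho_x(W)$. We get a frame $(B',X')$ such that
$P(B',X')$ contains the $2n-3$ pairwise commuting non-abelian groups
$\Delta(\tau(V))$ and $\Delta(\rho_x(V))$. Each of them has a
non-abelian projection to some direct factor of $P(B',X')$. All the
others then project trivially to that factor. As there are exactly
$2n-3$ factors, our groups lie in distinct factors, one in each.

It remains to show that no $\Delta(\rho_x(V))$ lies in $\tau(B')$.
Otherwise $\rho_x(V)$ lies in $M=\Delta^{-1}(\Inn(F))$, which is a
free normal subgroup of $N$. Put
$$\lambda(v)=\tau_x\tau_v\tau_x^{-1},\qquad
\mu(v)=\tau_x\rho_x(v)\tau_x^{-1}.$$
The subgroups $\lambda(V)$ and $\mu(V)$ of $N$ generate their direct
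product, and $\rho_x(v)=\lambda(v)\mu(v)$ by \eqref{eqKey}. Take
non-commuting $u,v\in V$. Then $M$ contains
$$[\lambda(u),\rho_x(v)]=\lambda([u,v])\quad\text{and}\quad
[\mu(u),\rho_x(v)]=\mu([u,v]).$$
These elements generate a free abelian group of rank two, a
contradiction.
\end{proof}

\section{\it Embeddings}\label{emb}

We keep the notation of Proposition \ref{Frames}, and put
$$J=\prod_{x\in X^\pm}\rho_x(V),\qquad D=\tau(V)\times J,\qquad
\Delta_g(\f)=\Delta(\tau_g\f\tau_g^{-1})\quad(g\in F,\ \f\in N).$$
Let $K$ be the normal closure of $V$ in $F$, so that $\tau(K)\le N$.
Proposition \ref{Frames}, applied to the frames
$(gBg^{-1},gXg^{-1})$, shows that $\Delta(\tau(K))\le\Inn(F)$. Hence
$\theta$ extends to an injective homomorphism $\theta:K\to F$ with
$\Delta(\tau_k)=\tau_{\theta(k)}$.

\begin{Lem}\label{Def_h}
For every $g\in F$ there is a unique $h(g)\in F$ such that
\begin{equation}\label{eq_h}
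\Delta_g(\delta)=\tau_{h(g)}\Delta(\delta)\tau_{h(g)}^{-1}
\qquad(\delta\in D).
\end{equation}
\end{Lem}

\begin{proof}
Uniqueness holds because $\theta(V)$ is non-abelian.

Let $\s\in J$. It acts trivially on $F/K$, so
$[\tau_g,\s]\in\tau(K)$. Hence $\Delta_g(\s)$ and $\Delta(\s)$ differ
by an inner automorphism. Since $\s$ commutes with $\tau(V)$, the
automorphism $\Delta_g(\s)$ fixes the non-abelian group
$H_g=\theta(gVg^{-1})$ pointwise. Therefore $\Delta(J)$ fixes the
conjugacy class of each element of $H_g$. By
Lemma \ref{NormalForm}(ii), the cyclically reduced form of such an
element involves no letter of $X'$. Thus
$$H_g\le u_gB'u_g^{-1}$$
for some $u_g\in F$; we take $u_1=1$. The automorphisms $\Delta_g(\s)$
and $\tau_{u_g}\Delta(\s)\tau_{u_g}^{-1}$ both fix $H_g$ pointwise and
differ by an inner automorphism. So
\begin{equation}\label{eqOnJ}
\Delta_g(\s)=\tau_{u_g}\Delta(\s)\tau_{u_g}^{-1}\qquad(\s\in J).
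\end{equation}

We now adjust $u_g$ so that the same formula holds on $\tau(V)$. Fix
$x\in X$, and put $\s_v=\rho'_{x'}(\theta_x(v))$ and
$y=u_{gx^{-1}}^{-1}u_g$. By \eqref{eqKey},
$$\Delta_g(\tau_v)=
\Delta_{gx^{-1}}(\rho_x(v))\,\Delta_g(\rho_x(v))^{-1}.$$
By \eqref{eqOnJ} this gives
$\tau_{u_g}^{-1}\Delta_g(\tau_v)\tau_{u_g}
=\tau_y^{-1}\s_v\tau_y\s_v^{-1}$, that is,
$$u_g^{-1}\theta(gvg^{-1})u_g=y^{-1}\s_v(y).$$
For $v\ne1$ the left-hand side lies in $B'\setminus\{1\}$. By
Lemma \ref{NormalForm}(iii) there is an element $q_g$ with
$$u_g^{-1}\theta(gvg^{-1})u_g=q_g^{-1}\theta_x(v)q_g\qquad(v\in V),$$
and $q_g\in B'$ by malnormality. In particular,
$\theta(v)=q_1^{-1}\theta_x(v)q_1$.

Put $h(g)=u_gq_g^{-1}q_1$. Then
$\theta(gvg^{-1})=h(g)\theta(v)h(g)^{-1}$, which is \eqref{eq_h} for
$\delta=\tau_v$. For $\delta\in J$, formula \eqref{eq_h} follows from
\eqref{eqOnJ}, since $\tau(B')$ commutes with $\Delta(J)$.
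\end{proof}

\begin{Lem}\label{h_Hom}
The map $h$ is an injective endomorphism of $F$ that extends
$\theta:K\to F$. For every $x\in X^\pm$ we have
$F=A'_{x'}*\str{h(x)}$.
\end{Lem}

\begin{proof}
Let $x\in X^\pm$, $y=h(x)$ and $\s_v=\Delta(\rho_x(v))$. By
\eqref{eqKey}, $\s_v=\Delta_x(\tau_v\rho_x(v))$. So \eqref{eq_h} gives
\begin{equation}\label{eqEdge}
\tau_y^{-1}\s_v\tau_y=\Delta(\tau_v\rho_x(v))=\tau_{\theta(v)}\s_v .
\end{equation}
Hence $y^{-1}\s_v(y)=\theta(v)$, and $y\in A'_{x'}\,x'A'_{x'}$ by
Lemma \ref{NormalForm}(iii). This proves the last assertion.

To see that $h$ is a homomorphism, it is enough to check that
$h(gs)=h(g)h(s)$ for $g\in F$ and $s\in B\cup X^\pm$. Put
$E_s=\{\delta\in D:\tau_s\delta\tau_s^{-1}\in D\}$. For
$\delta\in E_s$,
$$\Delta_{gs}(\delta)=\Delta_g(\tau_s\delta\tau_s^{-1})
=\tau_{h(g)}\Delta_s(\delta)\tau_{h(g)}^{-1}
=\tau_{h(g)h(s)}\Delta(\delta)\tau_{h(g)h(s)}^{-1}.$$
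Thus $h(gs)^{-1}h(g)h(s)\in\Fix(\Delta(E_s))$. We show that this
subgroup is trivial.

If $s\in B$, then $\tau(V)\le E_s$, and $\Fix(\Delta(\tau(V)))$ is the
centralizer of $\theta(V)$, which is trivial. Let $s=x\in X^\pm$. By
\eqref{eqKey} for $x$ and for $x^{-1}$, the group $E_x$ contains all
the elements $\tau_v\rho_x(v)$ and $\rho_{x^{-1}}(v)$. It also
contains $\rho_z(V)$ for $z\ne x^{\pm1}$, as this group commutes with
$\tau_x$. So $\rho_z(V)\le E_x$ for every $z\neq x$, and in particular
for the $z$ with $z'=(x')^{-1}$. By Lemma \ref{NormalForm}(i) and
\eqref{eqEdge},
$$\Fix(\Delta(E_x))\le A'_{x'}\cap y^{-1}A'_{x'}\,y=1,$$
because $y\notin A'_{x'}$.

So $h$ is a homomorphism. The uniqueness in Lemma \ref{Def_h} gives
$h(v)=\theta(v)$ for $v\in V$. Then
$\theta(gvg^{-1})=h(g)\theta(v)h(g)^{-1}=h(gvg^{-1})$, and $h$ agrees
with $\theta$ on $K$. The kernel of $h$ meets $K$ trivially and is
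therefore trivial.
\end{proof}

\begin{Th}\label{Finite}
Let $F$ be a free group of finite rank $n\ge3$. Let $N$ be a normal
subgroup of $\Aut(F)$ containing a two-letter transvection, and let
$N\le\Gamma\le\Aut(F)$. Then every injective homomorphism
$\Delta:\Gamma\to\Aut(F)$ is induced by a unique automorphism of $F$.
\end{Th}

\begin{proof}
Choose a frame $(B,X)$ and construct $h$ from $\Delta|_N$. By Lemmas
\ref{h_Hom} and \ref{Agree}(ii), $\Delta(\gamma)h=h\gamma$ for all
$\gamma\in\Gamma$. We must show that $h$ is onto.

Taking $\gamma\in\rho_x(V)$, we see that
$h(A_x)\le\Fix(\Delta(\rho_x(V)))=A'_{x'}$. Moreover, $h$ does not
depend on the frame. Indeed, the maps obtained from two frames agree
on the intersection of the two subgroups $K$, and
Lemma \ref{Agree}(i) applies.

Let $z_1,\dots,z_n$ be a basis of $F$. Each $z_i$ lies in the set $X$
of a frame formed from this basis. So for each $i$ there is a
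decomposition
$$F=L_i*\str{h(z_i)}\quad\text{with}\quad h(z_j)\in L_i\ \ (j\ne i).$$
Put $C_0=F$ and $C_i=C_{i-1}\cap L_i$. Then $h(z_i)\in C_{i-1}$, and by
the Kurosh theorem $C_i*\str{h(z_i)}$ is a free factor of $C_{i-1}$.
By induction, $h(z_1),\dots,h(z_n)$ freely generate a free factor of
$F$. It has rank $n$, so it is $F$.
\end{proof}

\begin{Cor}\label{AJ}
Let $F$ and $N$ be as in Theorem {\rm\ref{Finite}}. Then $N$ is
co-Hopfian, and the natural maps $\Aut(F)\to\Aut(N)\to\Comm(N)$ are
isomorphisms. This applies to the kernel of $\Aut(F)\to\Aut(F/R)$ for
every non-trivial verbal subgroup $R$, and hence to all terms of the
Andreadakis--Johnson filtration. It also applies to all terms of the
lower central and derived series of these kernels.
\end{Cor}

\begin{proof}
If $\rho_x(w)\in N$, then $\rho_x(w^m)\in N^m$. So
Theorem \ref{Finite} applies to every subgroup of finite index in $N$,
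which gives the first assertion. Since $B$ contains a copy of $F$, the
normal subgroup $R\cap B$ of $B$ is non-trivial. The kernel in question
contains the non-abelian free group $\rho_x(R\cap B)$, and no term of
the lower central or derived series of this free group is trivial.
\end{proof}

{\sc Remarks.} (a) The theorem fails for $n=2$, when $\Aut(F)$ has
index five in its abstract commensurator \cite{BW2}.

(b) The results of \cite{BW2} apply also to subgroups that contain a
non-trivial power of each Nielsen automorphism but need not contain a
normal subgroup $N$ as above. Such subgroups are not treated here.

\section{\it Stabilizers}\label{stab}

From now on $F$ has infinite rank. A free factor of $F$ of finite rank
will be called a \emph{small factor}. Every finite subset of $F$ lies
in a small factor. We begin with a test for inner automorphisms.

\begin{Lem}\label{Test}
Let $K$ be a non-trivial characteristic subgroup of $F$, $B$ a small
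factor, and $\beta:K\to F$ a homomorphism. Suppose that
$$k\in C\iff\beta(k)\in C$$
for all $k\in K$ and all small factors $C\supseteq B$. Then $\beta$ is
the restriction of an inner automorphism of $F$.
\end{Lem}

\begin{proof}
Extend a basis of $B$ to a basis $X$ of $F$. Since $K$ is invariant
under permutations of $X$, it meets $\str Y$ non-trivially for every
subset $Y\subseteq X$ with sufficiently many elements. Take such a
finite set $Y\subseteq X\setminus B$, and put $E=\str Y$ and
$A=\str{X\setminus Y}$. An element of $F\setminus A$ can be written
uniquely as
$$a_0e_1a_1\cdots e_ma_m,\qquad m\ge 1,\quad a_i\in A,\quad
e_i\in E\setminus\{1\},$$
with $a_1,\dots,a_{m-1}\neq1$. Call $a_0$ its \emph{head}.

Choose $1\ne e\in K\cap E$. Then $\beta(e)$ lies in $B*E$ but not in
$B$, so it has a head $b\in B$. Let $k\in K\cap A$. By hypothesis
$\beta(k)\in A$, so the head of $\beta(kek^{-1})$ is $\beta(k)b$. On
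the other hand, $\beta(kek^{-1})$ lies in the small factor
$B*kEk^{-1}$, and each element of this factor outside $B$ has its head
in $Bk$. Therefore
$$c(k)=b^{-1}\beta(k)b\,k^{-1}\in B\qquad(k\in K\cap A).$$
We have $c(lk)=c(l)\,l\,c(k)\,l^{-1}$ for $k,l\in K\cap A$. Choosing
$l\notin B$, we get $c(k)=1$ by malnormality. Thus $\beta$ agrees with
$\tau_b$ on $K\cap A$.

Two choices $Y_1,Y_2$ of $Y$ give the same $b$, because
$K\cap\str{X\setminus(Y_1\cup Y_2)}$ is non-abelian. Every $k\in K$
lies in $A$ for some choice of $Y$, and the lemma follows.
\end{proof}

\begin{Lem}\label{Orbit}
Let $B$ be a small factor and $w\in F\setminus B$. If $\psi\in G$
fixes every element of the orbit $G_{(B)}w$, then $\psi=1$.
\end{Lem}

\begin{proof}
Choose a finite subset $X_0$ of a basis of $F$ that contains a basis
of $B$ and satisfies $w\in C=\str{X_0}$. Some letter
$x\in X_0\setminus B$ occurs in $w$. Call $y\in F\setminus C$
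\emph{admissible} if $X_0\cup\{y\}$ is part of a basis of $F$. If $y$
is admissible and $c\in C$, then so is $yc$. Hence the admissible
elements generate $F$.

Let $y$ be admissible. Substituting $xy^m$ for $x$ in the reduced word
$w$ gives a reduced word $w_m\in G_{(B)}w$. It begins with
$py^{\eps m}$, where $p\in C$ and $\eps=\pm1$ depend on neither $y$
nor $m\ge 1$. So, in the boundary of $H=C*\str y$, the sequence $w_m$
converges to the attracting point of $z=py^\eps p^{-1}$.

The groups $H$ and $\psi(H)$ lie in one small factor, and injective
homomorphisms between free groups of finite rank extend continuously
to the boundaries. Since $\psi(w_m)=w_m$, the elements $z$ and
$\psi(z)$ have the same attracting point. Hence some positive power of
$z$ is a positive power of $\psi(z)$. Both elements are primitive, so
$\psi(z)=z$. Thus $\psi$ fixes $pyp^{-1}$ for every admissible $y$,
and $\psi=1$.
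\end{proof}

Call a subgroup $\Gamma\le G$ \emph{separating} if
$\Fix(\Gamma_{(B)})=B$ for every small factor $B$. Clearly $G$ is
separating, and so is every group containing a separating subgroup.

\begin{Lem}\label{Commutator}
Let $\Gamma$ be separating, $\f\in G\setminus\Inn(F)$, and $B$ a small
factor. Then there is $\s\in\Gamma$ such that $[\f,\s]$ is non-trivial
and fixes $B$ pointwise.
\end{Lem}

\begin{proof}
Let $B_1$ be a small factor containing $B$ and $\f^{-1}(B)$. For every
$\s\in\Gamma_{(B_1)}$ the commutator $[\f,\s]$ fixes $B$ pointwise. If
all these commutators were trivial, $\f$ would map
$C=\Fix(\Gamma_{(C)})$ onto itself for every small factor
$C\supseteq B_1$. Lemma \ref{Test}, with $K=F$, would then show that
$\f$ is inner.
\end{proof}

\begin{Prop}\label{Separating}
Let $N\not\subseteq\Inn(F)$ be a normal subgroup of $G$, and let
$\Gamma$ have finite index in $N$. Then $\Gamma$ is separating,
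$\Gamma\not\subseteq\Inn(F)$, and $\Gamma\supseteq\tau(K)$ for some
non-trivial characteristic subgroup $K$ of $F$.
\end{Prop}

\begin{proof}
Take $\f\in N\setminus\Inn(F)$ and a small factor $B$.
Lemma \ref{Commutator}, applied to the separating group $G$, shows
that $N_{(B)}\ne1$. The subgroup $\Fix(N_{(B)})$ contains $B$ and is
invariant under $G_{(B)}$, so it equals $B$ by Lemma \ref{Orbit}.
Thus every normal subgroup of $G$ not contained in $\Inn(F)$ is
separating. In particular, $\IA(F)$ is separating.

Now apply Lemma \ref{Commutator} to $\IA(F)$ and a non-abelian $B$. We
get a non-trivial $\psi\in N\cap\IA(F)$ that fixes $B$ pointwise. The
group $\IA(F)$ is torsion-free, because $F$ is residually nilpotent
and has torsion-free lower central factors. Choose $m$ with
$N^m\le\Gamma$. Then $\psi^m\ne1$, and $\psi^m$ is not inner, since it
fixes $B$ pointwise. So $N^m\not\subseteq\Inn(F)$, and both $N^m$ and
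$\Gamma$ are separating.

Finally, $K=\{g:\tau_g\in N^m\}$ is characteristic. By \eqref{eqTau}
it contains all the elements $g\psi^m(g)^{-1}$, so it is non-trivial.
\end{proof}

\section{\it Inner automorphisms}\label{inner}

In the next two propositions $\Gamma$ and $K$ are as in
Proposition \ref{Separating}. Formanek \cite{Fo} characterized
$\Inn(F)$, for finite rank $n$, as the only free normal subgroup of
rank $n$ in $\Aut(F)$. In infinite rank a characterization of this
kind holds in $\Gamma$.

\begin{Prop}\label{LargestFree}
Every free normal subgroup of $\Gamma$ is contained in the free normal
subgroup $\Gamma\cap\Inn(F)$.
\end{Prop}

\begin{proof}
Let $M$ be a normal subgroup of $\Gamma$ containing a non-inner
automorphism $\f$. The group $L=\{k\in K:\tau_k\in M\}$ is normal in
$K$. By \eqref{eqTau} it contains $k\f(k)^{-1}$ for every $k\in K$, so
$L\ne1$ by Lemma \ref{Agree}(i). Hence $L$ contains non-commuting
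elements $k_1,k_2$. By Lemma \ref{Commutator}, some non-trivial element
of $M$ fixes $k_1$ and $k_2$. It centralizes the non-abelian subgroup
$\str{\tau_{k_1},\tau_{k_2}}$ of $M$, so $M$ is not free.
\end{proof}

\begin{Prop}\label{Lifts}
Let $\Delta:\Gamma\to G$ be an injective homomorphism such that
$\Delta(\gamma)\gamma^{-1}\in\Inn(F)$ for all $\gamma\in\Gamma$. Then
$\Delta$ is induced by an inner automorphism of $F$.
\end{Prop}

\begin{proof}
The formula $\Delta(\tau_k)=\tau_{\beta(k)}$ defines an injective
homomorphism $\beta:K\to F$. By \eqref{eqTau},
\begin{equation}\label{eqBeta}
\Delta(\gamma)(\beta(k))=\beta(\gamma(k))
\qquad(\gamma\in\Gamma,\ k\in K).
\end{equation}
Choose non-commuting $k_1,k_2\in K$ and a small factor $B$ containing
$k_1$, $k_2$, $\beta(k_1)$ and $\beta(k_2)$. Let
$\gamma\in\Gamma_{(B)}$. Both $\gamma$ and $\Delta(\gamma)$ fix
$\beta(k_1)$ and $\beta(k_2)$, and they differ by an inner
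automorphism. So $\Delta(\gamma)=\gamma$. By \eqref{eqBeta}, $\gamma$
fixes an element $k\in K$ if and only if it fixes $\beta(k)$.

Since $C=\Fix(\Gamma_{(C)})$ for every small factor $C\supseteq B$,
the map $\beta$ satisfies the hypothesis of Lemma \ref{Test}. Hence
$\beta$ is the restriction of some $\tau_g$, and
Lemma \ref{Agree}(ii) finishes the proof.
\end{proof}

\begin{Th}\label{Infinite}
Let $F$ and $F'$ be free groups of infinite rank. Let $N$ and $N'$ be
normal subgroups of $\Aut(F)$ and $\Aut(F')$, with
$N\not\subseteq\Inn(F)$, and let $\Gamma\le N$ and $\Gamma'\le N'$ have
finite index. Then every isomorphism $\Delta:\Gamma\to\Gamma'$ is
induced by a unique isomorphism $F\to F'$.
\end{Th}

\begin{proof}
By Propositions \ref{Separating} and \ref{LargestFree} the group
$\Gamma$ is not free, so $N'\not\subseteq\Inn(F')$. Applying
Proposition \ref{LargestFree} on both sides, we get
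$$\Delta(\Gamma\cap\Inn(F))=\Gamma'\cap\Inn(F').$$

Let $g\in F$. The subgroup
$\Gamma_g=\Gamma\cap\tau_g^{-1}\Gamma\tau_g$ has finite index in $N$.
For $\gamma\in\Gamma_g$,
$$\Delta(\tau_g\gamma\tau_g^{-1})\,\Delta(\gamma)^{-1}
=\Delta([\tau_g,\gamma])\in\Inn(F').$$
So Proposition \ref{Lifts} applies to the homomorphism
$\Delta(\gamma)\mapsto\Delta(\tau_g\gamma\tau_g^{-1})$, defined on the
subgroup $\Delta(\Gamma_g)$ of finite index in $N'$. It yields
$h(g)\in F'$ such that
$$\Delta(\tau_g\gamma\tau_g^{-1})
=\tau_{h(g)}\Delta(\gamma)\tau_{h(g)}^{-1}$$
for all $\gamma$ in some subgroup of finite index in $\Gamma$. This
property determines $h(g)$, because every subgroup of finite index in
$\Gamma'$ contains a non-abelian group of inner automorphisms.

It follows that $h:F\to F'$ is a homomorphism, and that the same
construction for $\Delta^{-1}$ gives its inverse. It also follows that
$\Delta(\tau_k)=\tau_{h(k)}$ whenever $\tau_k\in\Gamma$. By
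Lemma \ref{Agree}(ii), $\Delta$ is induced by $h$.
\end{proof}

\begin{Cor}\label{Sharp}
Let $F$ have infinite rank and let $N$ be a normal subgroup of
$\Aut(F)$. The natural map $\Aut(F)\to\Comm(N)$ is an isomorphism if
and only if $N\not\subseteq\Inn(F)$. In that case
$\Aut(N)\cong\Aut(F)$, and $N$ is isomorphic to no other normal
subgroup of $\Aut(F)$.
\end{Cor}

\begin{proof}
Only the necessity of the condition remains, and the case $N=1$ is
clear. Let $N=\tau(K)$ with $K\ne1$ characteristic, and let $k,l$ be
distinct elements of a basis of $K$. The words with even exponent sum
in $k$ form a subgroup of index two, which has a basis containing
$k^2$ and $l$. So it has an automorphism taking $k^2$ to $l$. No
$h\in\Aut(F)$ induces this automorphism, because $h(k)\in K$ and $l$
is not a square in $K$.
\end{proof}

\section{\it Outer automorphisms}\label{outer}

A bar denotes images in $\Out(F)$, and $[w]$ is the conjugacy class of
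$w\in F$. For a basis $Y$ of $F$, let $\Sym(Y)$ be the group of
automorphisms that permute $Y$. Let $\Phi_Y$ be the group of
\emph{$Y$-finitary} automorphisms, those that fix all but finitely
many elements of $Y$. The following step of \cite{ToOut} is proved
there for all infinite ranks.

\begin{Th}[{\cite[Section 3]{ToOut}}]\label{Finitary}
Let $Y$ be a basis of a free group $F$ of infinite rank. Every
automorphism of $\Out(F)$ agrees on $\av{\Phi_Y}$ with an inner
automorphism of $\Out(F)$.
\end{Th}

In countable rank Tolstykh passes from $\av{\Phi_Y}$ to the whole
group by means of the small index property, due to Bryant and Evans
\cite{BE}. We replace it by the next lemma. The device of choosing
automorphisms outside a subgroup that fix more and more of the
structure comes from the work on that property \cite{HHLS,LaSh}.

\begin{Lem}\label{TwoBases}
Let $F$ have uncountable rank $\kappa$. Suppose that $H\le G$ contains
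no subgroup $G_{(T)}$ with $|T|<\kappa$. Then $F$ has bases $Y$ and
$Z$ with the following property. For every $S\subseteq F$ with
$|S|<\cf\kappa$ there are $\pi\in\Sym(Y)_{(S)}$ and
$\s\in\Sym(Z)_{(S)}$ such that $\s\pi^{-1}\notin H$.
\end{Lem}

\begin{proof}
Fix a basis $X=\{x_\alpha:\alpha<\kappa\}$, and call a subgroup
generated by a subset of $X$ an \emph{$X$-factor}. Let $\lambda$ be an
infinite cardinal. Closing off in $\omega$ steps gives two facts.

(a) For $\f\in G$, each $X$-factor of rank at most $\lambda$ lies in
an $X$-factor $C$ of rank at most $\lambda$ with $\f(C)=C$.

(b) Two sets of cardinality at most $\lambda$, each of which is part
of a basis of $F$, can be enlarged to bases of one and the same
$X$-factor of rank at most $\lambda$.

By induction on $\alpha<\kappa$ we build an increasing chain of
$X$-factors $C_\alpha$ of rank at most $|\alpha|+\aleph_0$, and
increasing chains $Y_\alpha$, $Z_\alpha$ of their bases. At stage
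$\alpha$ we also have, for each $i<\alpha$, an automorphism
$\f_i\in G_{(C_i)}\setminus H$ and an isomorphism $\pi_i:P_i\to Q_i$
between subgroups of $C_\alpha$ that extends the identity map of
$C_i$. At later stages $\f_i$ is kept and $\pi_i$ is only extended.
Writing $Y,Z$ for the current bases, we require that
\begin{equation}\label{eqInv}
P_i=\str{P_i\cap Y}=\str{P_i\cap Z},\qquad
\pi_i(P_i\cap Y)\subseteq Y,\qquad
\f_i\pi_i(P_i\cap Z)\subseteq Z.
\end{equation}
This condition persists when $Y$ and $Z$ are enlarged within bases of
$F$, and when unions of chains are taken. Fix a function
$\alpha\mapsto i(\alpha)\le\alpha$ that takes each value $i<\kappa$
unboundedly often. Start with $C_0=1$, and take unions at limit
stages.

To pass from $\alpha$ to $\alpha+1$, choose
$\f_\alpha\in G_{(C_\alpha)}\setminus H$, and let $\pi_\alpha$ be the
identity map of $C_\alpha$. Then take $i=i(\alpha)$, omit the index
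$i$, and extend $\pi$ twice. Before each extension we use (a), adding
the same letters of $X$ to $Y$ and to $Z$, to make $Y$ and $Z$ bases
of an $X$-factor $C$ with $\f(C)=C$. After each extension we use (b).

\emph{The domain.} Choose $L\subseteq X\setminus C$ and a bijection
$Y\setminus P\to L$. It extends $\pi$ to an isomorphism
$C\to Q*\str L$. The set $\f\pi(Z)$ is a basis of
$\f(Q)*\str{\f(L)}$. It contains the basis $\f\pi(P\cap Z)$ of
$\f(Q)$, which is a subset of $Z$. Hence $Z\cup\f\pi(Z)$ is a basis of
the free factor $C*\str{\f(L)}=\f(C*\str L)$. Replace $Y$ by $Y\cup L$
and $Z$ by $Z\cup\f\pi(Z)$. Then \eqref{eqInv} holds with the new
domain $C$.

\emph{The range.} By \eqref{eqInv}, $Q$ is generated by $Q\cap Y$.
Choose $L\subseteq X\setminus C$ and a bijection $L\to Y\setminus Q$.
It extends $\pi$ to an isomorphism $P*\str L\to C$. Since $\f(C)=C$,
the set $(\f\pi)^{-1}(Z)$ is a basis of $P*\str L$, and it contains
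$P\cap Z$. Hence $Z\cup(\f\pi)^{-1}(Z)$ is a basis of $C*\str L$.
Replace $Z$ by this basis and $Y$ by $Y\cup L$. Again \eqref{eqInv}
holds.

Finally, adjoin $x_\alpha$ if it is missing, and let $C_{\alpha+1}$ be
the resulting $X$-factor. The domain and the range of
$\pi_{i(\alpha)}$ now contain $C_\alpha$.

At the end $Y=\bigcup Y_\alpha$ and $Z=\bigcup Z_\alpha$ are bases of
$F$, and each $\pi_i$ has become an automorphism of $F$. By
\eqref{eqInv}, $\pi_i\in\Sym(Y)$ and $\s_i=\f_i\pi_i\in\Sym(Z)$. Both
fix $C_i$ pointwise, and $\s_i\pi_i^{-1}=\f_i\notin H$. A set $S$ with
$|S|<\cf\kappa$ lies in some $C_i$.
\end{proof}

\begin{Prop}\label{Open}
Let $F$ have uncountable rank $\kappa$ and let $H\le G$. Suppose that
every basis $Y$ has a finite subset $S_Y$ with
$\Sym(Y)_{(S_Y)}\le H$. Then $G_{(S)}\le H$ for some finite set $S$.
\end{Prop}

\begin{proof}
Fix a basis $X$ and put $S=S_X$. No bases $Y,Z$ satisfy the conclusion
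of Lemma \ref{TwoBases}, as the set $S_Y\cup S_Z$ shows. So
$G_{(T)}\le H$ for some $T$ with $|T|<\kappa$, and we may assume that
$S\subseteq T\subseteq X$.

Let $\f\in G_{(S)}$. Choose $T'$ with $T\subseteq T'\subseteq X$,
$|T'|<\kappa$ and $\f\str{T'}=\str{T'}$. Let $\f_1$ agree with $\f$ on
$T'$ and fix $X\setminus T'$ pointwise. Then
$\f_1^{-1}\f\in G_{(T)}\le H$. Take $\pi\in\Sym(X)_{(S)}\le H$ that
moves $T\setminus S$ into $X\setminus T'$. Then
$\pi^{-1}\f_1\pi\in G_{(T)}\le H$. Hence $\f_1\in H$, and so
$\f\in H$.
\end{proof}

\begin{Lem}\label{Faithful}
Let $F$ have infinite rank and let $Y$ be a basis. An element $\av\f$
of $\Out(F)$ is trivial if it fixes all conjugacy classes of $F$, or
if it centralizes $\av{\Phi_Y}$.
\end{Lem}

\begin{proof}
Let $C$ be a small factor and $c\in C$. We claim that $\f(c)$ is
conjugate into $C$. In the first case this is clear. In the second,
note that $C$ is a free factor of $\str{Y_0}$ for some finite
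$Y_0\subseteq Y$. So a basis of $C$ extends to a basis $Y^*$ of $F$
that differs from $Y$ in finitely many elements. Suppose that the
cyclically reduced form of $\f(c)$ involves a letter of
$Y^*\setminus C$. Interchanging this letter with an unused letter of
$Y^*\setminus C$ gives an element of $\Phi_Y$ that fixes $[c]$ and
moves $[\f(c)]$. This is impossible, and the claim follows.

Thus $\f(C)$ lies in a conjugate of $C$. Being a free factor of the
same rank, it equals that conjugate. After composing $\f$ with an
inner automorphism, we have $\f(B)=B$ for some small factor $B\ne1$.
By malnormality $\f(C)=C$ for all small factors $C\supseteq B$, and
$\f$ is inner by Lemma \ref{Test}.
\end{proof}

\begin{Th}\label{OutComplete}
The group $\Out(F)$ is complete for every free group $F$ of rank at
least three.
\end{Th}

\begin{proof}
By \cite{Khr,BV,ToOut} we may assume that the rank is uncountable. The
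centre of $\Out(F)$ is trivial by Lemma \ref{Faithful}. Let $\Delta$
be an automorphism of $\Out(F)$, and fix a basis $X$. By
Theorem \ref{Finitary} we may assume that $\Delta$ fixes $\av{\Phi_X}$
pointwise. We show that $\Delta$ is the identity.

Let $w\in F$, and let $H$ be the group of all $\f\in G$ such that
$\Delta(\av\f)$ fixes $[w]$. Let $Y$ be any basis. By
Theorem \ref{Finitary} there is $r\in\Out(F)$ with
$\Delta(s)=rsr^{-1}$ for all $s\in\av{\Phi_Y}$. The group $\Sym(Y)$
normalizes $\Phi_Y$, and $\av{\Phi_Y}$ has a trivial centralizer. So
the same formula holds for $s\in\av{\Sym(Y)}$. Hence $H$ contains
every permutation of $Y$ that fixes the finitely many letters of a
chosen representative of $r^{-1}[w]$. By Proposition \ref{Open},
$G_{(S)}\le H$ for some finite set $S$.

Let $\f\in G$, and let $C$ be a small factor containing $S\cup\{w\}$.
The groups $C$ and $\f(C)$ are free factors of the same rank in
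$\str{X_0}$ for some finite $X_0\subseteq X$. So some $\psi\in\Phi_X$
agrees with $\f$ on $C$. Then $\psi^{-1}\f\in H$, and
$$\Delta(\av\f)[w]=\Delta(\av\psi)[w]=[\psi(w)]=[\f(w)].$$
As $w$ is arbitrary, $\Delta(\av\f)=\av\f$ by Lemma \ref{Faithful}.
\end{proof}

{\sc Remark.} By \cite{DNT}, a subgroup of index at most $\kappa$ in
the symmetric group on $\kappa$ points contains the pointwise
stabilizer of fewer than $\kappa$ points. If the rank $\kappa$ of $F$
is regular and uncountable, Lemma \ref{TwoBases} therefore shows that
every subgroup of index at most $\kappa$ in $\Aut(F)$ contains some
$G_{(T)}$ with $|T|<\kappa$. This is the small index property in the
sense of \cite{ToOut}.

\end{document}
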